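# The growth rate of $t$-stack-sortable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_t(n)$ be the number of permutations of length $n$ that are sorted by $t$ passes of West's stack-sorting map, and let $g_t=\lim_n W_t(n)^{1/n}$. The best known general bounds were $(\sqrt t+1)^2\le g_t\le (t+1)^2$, so the order of magnitude of $g_t$ was open. We prove that
$$g_t=\frac{t^2-\tfrac12 t\log t}{e}+O(t).$$

## 1. Introduction

West's stack-sorting map $s$ [8] reads a permutation from left to right. Before each entry is placed on a stack, all smaller entries on the stack are popped to the output. At the end the stack is emptied. A permutation $\pi\in S_n$ is *$t$-stack-sortable* if $s^t(\pi)=12\cdots n$, and $W_t(n)$ denotes the number of such permutations. Direct sums of $t$-stack-sortable permutations are $t$-stack-sortable, so Fekete's lemma gives
$$g_t:=\lim_{n\to\infty}W_t(n)^{1/n}=\sup_n W_t(n)^{1/n}.$$

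Estimating $W_t(n)$ is the basic enumerative problem about $s$. It motivated Defant's method for counting preimages under $s$ [2], whose valid hook configurations are the subject of Sankar's paper [7]. The previously known results are as follows.

* Exact formulas give $g_1=4$ (Knuth [6]) and $g_2=27/4$ (Zeilberger [9]).
* Defant [2] proved $g_3<12.53296$ and $g_4<21.97225$. Defant, Elvey Price and Guttmann [5] proved $g_3\ge 9.4854$.
* For general $t$, the best upper bound was $g_t\le(t+1)^2$ (see [1, Theorem 3.4]). The best lower bound was Defant's $g_t\ge(\sqrt t+1)^2$ [3].
* Bóna [1] conjectured that $W_t(n)\le\binom{(t+1)n}{n}$, which would make $g_t$ linear in $t$. This was disproved for $t=3$ in [5].

We determine the first two terms of the asymptotics of $g_t$. Logarithms are natural.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $t\ge1$,*
$$\frac{t^2-\frac12t\log t}{e}\;\le\; t\,\bigl((t-1)!\bigr)^{1/t}\;\le\; g_t\;\le\;\frac{t^2-\frac12t\log t}{e}+Ct .$$

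**Corollary 2.**

(a) *For all $n,t\ge 1$, the number $W_t(n)^{1/n}$ lies between two absolute positive multiples of $\min(n,t^2)$. If $n,t\to\infty$ and $n/t^2$ tends to $0$ or to $\infty$, then $W_t(n)^{1/n}\sim\min(n,t^2)/e$.*

(b) *The same estimates hold for the largest number of preimages that a permutation in $S_n$ has under $s^t$.*

(c) *For every $t\ge 8$, Bóna's conjectured bound fails for all large $n$.*

The constant $C$ given by our proof is very large, so the theorem does not improve the known upper bounds for small $t$.

**Method.** We view the iterates of $s$ as stacks in series. Roughly, we describe a permutation by recording the stack in which each entry settles, once in order of value and once in order of position. The first word has at most $t^n$ possibilities. The second has only about $(t/e)^n$.

The difficulty is that entries may leave the $t$ stacks before the input is exhausted. We therefore cut the process into time intervals. At most $t$ of the entries present throughout an interval can change stacks, so a cut costs only a factor $t^{O(t)}$. We then place the cuts at certain configurations, called windows, where this cost is more than repaid.

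For permutations that end in their least entry, Zhang [10], building on Defant [4], introduced stack-sorting tableaux and proved a hook product formula. Our inequality (1) can also be read off from his formula by taking a rectangular shape; its consequence for $g_t$ appears to be new. The count that begins the proof of Lemma 5 is a form of the same product. Apart from the classical hook length formula, standard inequalities and the finiteness of $g_t$, the proofs below are self-contained.

## 2. Stacks in series

Consider stacks numbered $1,2,3,\dots$. They hold distinct integers, and each is increasing from top to bottom. To *push* $x$ onto stack $k$, do the following. While stack $k$ has a top entry $y<x$, pop $y$ and push it onto stack $k+1$ by the same rule. Then put $x$ on top of stack $k$.

To *insert* $x$ is to push it onto stack 1. An entry *moves* during an insertion if it is pushed onto some stack. In particular, the inserted entry moves. We use three facts.

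**(F1)** An entry can be popped only by a larger entry. Hence, for every $v$, the behaviour of the entries greater than $v$ does not depend on the entries at most $v$.

**(F2)** The entries that move when $x$ is inserted can be listed as $x=x_1>x_2>\dots>x_r$, where $x_k$ ends on top of stack $k$. Indeed, when an increasing sequence is pushed onto a stack, only its last term stays there, and the popped entries form an increasing sequence of smaller entries. Apply this to stacks $1,2,\dots$ in turn.

**(F3)** If $\pi_1,\dots,\pi_p$ are inserted into empty stacks, the word pushed onto stack $k+1$ is a prefix of $s^k(\pi)$. This follows from the definition of $s$ by induction on $k$.

**Lemma 3.** *Insert the entries of $\pi\in S_n$, in order, into empty stacks.*

(a) *If $\pi$ is $t$-stack-sortable, then after $p$ insertions every entry outside stacks $1,\dots,t$ is smaller than all of $\pi_{p+1},\dots,\pi_n$.*

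(b) *If all entries lie in stacks $1,\dots,t$ after the last insertion, then $\pi$ is $t$-stack-sortable.*

*Proof.* (a) By (F3), the entries that have been pushed onto stack $t+1$ form a prefix of $12\cdots n$.

(b) Let $w_k$ be the word pushed onto stack $k+1$. We claim that $s^k(\pi)=w_ku_k$ with $u_k$ increasing. For $k=0$, take $u_0$ empty. When $s$ is applied to $w_ku_k$, it outputs $w_{k+1}$ while reading $w_k$. It then merges the contents of its stack with $u_k$ in increasing order. This proves the claim by induction. Since $w_t$ is empty, $s^t(\pi)$ is increasing. ∎

A *run* starts from any configuration of the stacks, whose entries we call *old*, and inserts entries $y_1,\dots,y_m$. For each entry $y$ that moves during the run, define:

* $c(y)$, the stack in which $y$ ends;
* $p(y)\in[m]$, the index of the last insertion in which $y$ moves;
* $b(y)$, which is $i$ if $y=y_i$ and is $0$ if $y$ is old.

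Put $P_k=\{p(y):c(y)=k\}$. We call $c(y_1)\cdots c(y_m)$ the *placement word* of the run. For example, inserting $2,4,1,3$ into empty stacks gives the placement word $2121$.

**Lemma 4.** *In every run, the following hold.*

(a) *The pair $(c(y),p(y))$ determines $y$. If $c(y)=1$ then $b(y)=p(y)$, and otherwise $b(y)<p(y)$.*

(b) $P_1\supseteq P_2\supseteq\cdots$.

(c) *If $c(y)=k+1\ge2$, then no $p'\in P_k$ satisfies $b(y)\le p'<p(y)$.*

(d) *At the end, each stack consists of the following, from bottom to top: old entries that did not move, at most one old entry that moved, and inserted entries in their order of insertion.*

*Proof.* Part (a) follows from (F2).

(b) Let $x_1>\dots>x_r$ be the entries that move in insertion $p$. If $k<r$ and $x_k$ moves again, then it is pushed onto stack $k+1$. There it pops $x_{k+1}$, unless $x_{k+1}$ has already left. So if $x_{k+1}$ never moves again, neither does $x_k$.

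(c) Suppose such a $p'$ exists. Just after insertion $p'$, the entry $y$ lies in some stack $j\le k$, because it moves later and ends in stack $k+1$. By (b), $p'\in P_j$. So the entry on top of stack $j$ at that moment never moves again. Then neither does $y$, a contradiction.

(d) In each stack the moved entries lie above the unmoved ones, in increasing order of $p$. Suppose that $y$ and $y'$ both end in stack $k$ and that $p(y)<p(y')$. Then $b(y')>p(y)\ge b(y)$. This follows from (a) if $k=1$, and from (c) and $p(y)\in P_{k-1}$ if $k\ge2$. So $b$ increases strictly going up the stack, and at most one of its values is $0$. ∎

## 3. The lower bound

Fill an array with $q$ rows and $t$ columns with the numbers $1,\dots,qt$, decreasing along rows and down columns. Write $z_{i,k}$ for its entries. Let $B_i$ be any ordering of row $i$ that ends in $z_{i,1}$, and put $\pi=B_1\cdots B_q$. We show that $\pi$ is $t$-stack-sortable.

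First insert $B_i$ alone into empty stacks. By (F2), the $j$th largest entry present always lies in a stack numbered at most $j$. In particular, every entry pushed onto stack $k$ is at most $z_{i,k}$.

We claim that the last insertion moves $z_{i,k}$ to the top of stack $k$, for each $k$. This is clear for $k=1$. Suppose it holds for $1,\dots,k$. Then stacks $1,\dots,k$ end up containing only $z_{i,1},\dots,z_{i,k}$, so $z_{i,k+1}$ ends in stack $k+1$. Before the last insertion it was the $k$th largest entry, so it lay in a stack numbered at most $k$. It has therefore moved, and by (F2) it is on top. This proves the claim.

Now insert all of $\pi$. Suppose inductively that, after $B_1\cdots B_{i-1}$, stack $k$ consists of $z_{1,k},\dots,z_{i-1,k}$ for each $k\le t$. These entries exceed $z_{i,k}$. So $B_i$ pops none of them and behaves as it does in empty stacks. At the end, stack $k$ holds column $k$, and Lemma 3(b) applies.

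Different choices give different permutations, and the arrays are counted by the hook length formula. Therefore
$$W_t(qt)\ \ge\ \bigl((t-1)!\bigr)^q\,\frac{(qt)!}{H(q,t)},\qquad H(q,t)=H(t,q)=\prod_{j=0}^{t-1}\frac{(q+j)!}{j!}. \tag{1}$$
Taking $(qt)$th roots and letting $q\to\infty$ gives $g_t\ge t((t-1)!)^{1/t}$. Finally, $(t-1)!\ge t^{-1/2}(t/e)^t$ and $t^{-1/(2t)}\ge1-\frac{\log t}{2t}$. This proves the first two inequalities of Theorem 1.

## 4. Counting placement words

Call a word over $[r]$ *$r$-admissible* if there are sets of positions $Q_1\supseteq\dots\supseteq Q_r$ with the following properties.

* $Q_1$ is the set of positions of the letter 1.
* For $k<r$, cut the word just after each position in $Q_k$. Each piece that ends at a position in $Q_{k+1}$ contains exactly one letter $k+1$, and the other pieces contain none.

**Lemma 5.** *There is an absolute constant $C_0\ge3$ such that, with*
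$$a_r=\frac{r-\frac12\log r+C_0}{e},$$
*the number of $r$-admissible words of length $m$ is at most $(r+1)^ra_r^{\,m}$.*

*Proof.* We may assume $r\ge2$ and $m\ge1$. Fix the number $m_k=|Q_k|$ of occurrences of each letter $k$. Then $m_1\ge\dots\ge m_r$. Put $M_k=m_1+\dots+m_k$.

Build the word, together with the sets $Q_k$, by adding the letters in increasing order. Once the letters up to $k$ are in place, there are $m_k$ pieces that end in $Q_k$, and their lengths sum to at most $M_k$. We must choose $m_{k+1}$ of these pieces, and in each a letter before which to put $k+1$. The number of choices is the elementary symmetric function of degree $m_{k+1}$ in the lengths. By Maclaurin's inequality and $m_k\ge m_{k+1}$, it is at most
$$\binom{m_k}{m_{k+1}}\Bigl(\frac{M_k}{m_{k+1}}\Bigr)^{m_{k+1}},$$
interpreted as 1 when $m_{k+1}=0$.

Write $x_j=m_j/m$ and $X_j=M_j/m$. The number of words with this content is then at most $e^{m(F+G)}$, where
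$$F=\sum_{j=2}^r x_j\log\frac{X_{j-1}}{x_j},\qquad G=\frac1m\sum_{k=1}^{r-1}\log\binom{m_k}{m_{k+1}} .$$

*Bounding $F$.* For $X_{j-1}\le u\le X_j$ we have $\log u-\log X_{j-1}\ge(u-X_{j-1})/X_j$. Integrate this inequality, sum over $j\ge2$, and use $\int_{x_1}^1\log u\,du=-1+x_1-x_1\log x_1$. With $h(x)=-\sum_jx_j\log x_j$, we obtain
$$F\le h(x)-1+\frac32x_1-\frac12\sum_{j=1}^r\frac{x_j^2}{X_j}.$$
Next, $x_j^2/X_j\ge 2x_j/j-X_j/j^2$ and $\sum_{i\ge j}i^{-2}\le j^{-1}+j^{-2}$. Hence
$$\sum_{j=1}^r\frac{x_j^2}{X_j}\ \ge\ \sum_{j=1}^r x_j\Bigl(\frac1j-\frac1{j^2}\Bigr)\ \ge\ \frac{\log r}{r}-2x_1 .$$
The last step uses Chebyshev's sum inequality, since $(x_j)$ is nonincreasing with sum 1. Thus
$$F\le h(x)-1-\frac{\log r}{2r}+\frac52x_1 .$$

*Bounding $G$.* Let $\varphi_k=2\log\min(k,r-k)$ for $0<k<r$, and let $\varphi_0=\varphi_r=0$. For every $\theta>0$,
$$\binom{m_k}{m_{k+1}}\le(1+\theta)^{m_k}\,\theta^{-(m_k-m_{k+1})}.$$
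Take $\theta=e^{-\varphi_k}$. Since $\sum_{k=1}^{r-1} e^{-\varphi_k}\le 2\sum_{k\ge1}k^{-2}<7/2$, we get
$$G\le\frac72x_1+\sum_{j=1}^r(\varphi_j-\varphi_{j-1})x_j .$$

*Conclusion.* Let $\lambda_1=6$, and let $\lambda_j=\varphi_j-\varphi_{j-1}$ for $j\ge2$. As $\varphi_1=0$, the two bounds and Jensen's inequality give
$$F+G+1+\frac{\log r}{2r}\ \le\ \sum_jx_j(\lambda_j-\log x_j)\ \le\ \log\sum_je^{\lambda_j}.$$
We have $\sum_j\lambda_j=6$ and $|\lambda_j|=O(1/\min(j,r+1-j))$. So
$$\sum_je^{\lambda_j}=r+6+O\Bigl(\sum_j\lambda_j^2\Bigr)=r+O(1).$$
The number of possible contents is at most $\binom{m+r-1}{r-1}$. Evaluating the series $(1-z)^{-r}$ at $z=r/(r+1)$ shows that this is at most $(r+1)^r(1+1/r)^m$. The lemma follows because
$$(1+1/r)\,(r+O(1))\,r^{-1/(2r)}=r-\tfrac12\log r+O(1).\qquad ∎$$

From here through Section 7, **$t$ is larger than a suitable absolute constant**, and $a=a_t$. Then $t/3\le a\le t/e$. For $1\le r\le t$ we have $a_r\ge1$ and $a-a_r\ge(t-r)/(2e)$, so
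$$\frac{a_r}{a}\le1-\frac{t-r}{2t}. \tag{2}$$

**Lemma 6.** *Let $1\le r\le t$. At most $t^{3t}a_r^{\,m}$ words in $[r]^m$ occur as placement words of runs.*

*Proof.* Take a run whose placement word lies in $[r]^m$. In front of this word, write the letters $c(y)$ of the moved old entries $y$ with $c(y)\le r$. These letters are at least 2, and they are distinct by Lemma 4(d), so there are fewer than $r$ of them.

Let $Q_k$ be $P_k$ shifted by the length of this prefix. Cut the extended word after the positions in $Q_k$. By Lemma 4(a)–(c), the letter of an entry $y$ with $c(y)=k+1\le r$ lies in the piece that ends at the shift of $p(y)$. Distinct such entries have distinct values of $p$. So the extended word is $r$-admissible.

By Lemma 5, the number of placement words is at most $\sum_{j<r}(r+1)^ra_r^{\,m+j}\le t^{3t}a_r^{\,m}$. ∎

## 5. Histories and records

A *history of size $n$* is a sequence of $2n$ events, starting from empty stacks, in which each of $1,\dots,n$ is inserted once and later deleted once. The deletions must occur in the order $1,2,\dots,n$. A deletion removes the entry from its stack and does nothing else.

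Event $\tau$ takes place between times $\tau-1$ and $\tau$. A history is a *$t$-history* if, at each of the times $0,\dots,2n$, all entries present lie in stacks $1,\dots,t$.

The *schedule* of a history is the word in $\{I,D\}^{2n}$ that says which events are insertions and which are deletions. A history is determined by its schedule and by the matching that pairs each deletion with the insertion of the same entry. We name each entry by its insertion event. The *state* at a given time lists the names in each stack, from bottom to top.

**Fix a schedule for the rest of this section and the next.** Let $J=[T,T']$ be a time interval. It contains $|J|=T'-T$ events. Relative to $J$, an entry is

* *internal* if it is inserted and deleted in $J$;
* *incoming* if it is inserted in $J$ and present at $T'$;
* *outgoing* if it is present at $T$ and deleted in $J$;
* *persistent* if it is present at both $T$ and $T'$.

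Write $N_J$ and $O_J$ for the sets of incoming and outgoing entries.

Every entry present at $T'$ is larger than every entry deleted in $J$. So by (F1), the entries present at $T'$ behave during $J$ as in a run. The old entries of this run are the persistent ones, and its inserted entries are those of $N_J$. By Lemma 4(d), in a $t$-history
$$\text{at most $t$ persistent entries move during $J$.} \tag{3}$$

The *record* of $J$ in a $t$-history consists of four items.

* **(R1)** The matching $\mu_J$ between the insertions and deletions of the internal entries.
* **(R2)** The stacks occupied at time $T$ by the entries of $O_J$, listed in order of deletion.
* **(R3)** The stacks occupied at time $T'$ by the entries of $N_J$, listed in order of insertion. This is a placement word.
* **(R4)** For each $k\le t$, whether some persistent entry moves during $J$ and ends in stack $k$. If one does, we also record its stack at time $T$ and its depth from the top among the persistent entries of that stack.

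All entries above a moving entry also move, so by (3) the depths in (R4) are at most $t$. Hence (R4) has at most $(t^2+1)^t\le t^{3t}$ possible values.

**Lemma 7.** *The state at $T$ and the record of $J$ determine the state at $T'$ and the name of the entry removed by each deletion in $J$.*

*Proof.* Item (R1) handles the internal entries. It also tells us which events belong to incoming and outgoing entries. The outgoing entries are the smallest ones present at $T$, and they are deleted in increasing order. We therefore obtain their names by popping the stacks of the state at $T$ in the order given by (R2).

What remains are the persistent entries. Item (R4) says which of them move and where they end. Item (R3) and Lemma 4(d) then give the state at $T'$. ∎

## 6. Counting records

We compare the number of records of $J$ with
$$\omega(J)=a^{\#\text{insertions in }J}\;t^{\#\text{deletions in }J}=(at)^{|\mu_J|}\,a^{|N_J|}\,t^{|O_J|},$$
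which depends only on the schedule. Put
$$d=600t,\qquad \ell=\lceil t^{5/4}\rceil,$$
so that $d<\ell$. A *window* of a history is a triple of times $T_0<T_1<T_2$ such that
$$\bigl\{\,|N_{[T_0,T_1]}|,\ |O_{[T_1,T_2]}|\,\bigr\}=\{d,\ell\}.$$
Its *halves* are $[T_0,T_1]$ and $[T_1,T_2]$. An interval is *window-free* if it does not contain all three times of any window.

We first show that a window-free interval, however long, has few internal matchings.

**Lemma 8.** *There is an absolute constant $C_1$ such that, for every interval $J$,*
$$\sum_\mu(at)^{-|\mu|}\le t^t\,e^{C_1|J|/t}.$$
*The sum is over the distinct matchings $\mu=\mu_J$ that occur in histories in which $J$ is window-free.*

*Proof.* Take such a history and a time $\tau\in J=[T,T']$. Let $\alpha(\tau),\beta(\tau),\gamma(\tau)$ be the numbers of internal, incoming and outgoing entries of $J$ present at time $\tau$. Then $\beta$ is nondecreasing, $\gamma$ is nonincreasing, and
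$$|N_{[T,\tau]}|=\alpha(\tau)+\beta(\tau),\qquad |O_{[\tau,T']}|=\alpha(\tau)+\gamma(\tau).$$
Moving $T$ or $T'$ one step towards $\tau$ lowers the corresponding count by 0 or 1, until it reaches 0. So if one count were at least $d$ and the other at least $\ell$, then $J$ would contain a window. Hence at every time in $J$,
$$\alpha<\ell,\qquad \gamma\ge\ell\ \Rightarrow\ \alpha+\beta<d,\qquad\beta\ge\ell\ \Rightarrow\ \alpha+\gamma<d. \tag{4}$$

Call event $\tau$ *early* if $\gamma(\tau)\ge\ell$, *late* if $\beta(\tau-1)\ge\ell$, and *middle* otherwise. No event is both early and late, so this divides the events of $J$ into three consecutive groups. Call an event internal if its entry is internal. The definitions and (4) give the following.

(i) Fewer than $d$ early insertions, and fewer than $d$ late deletions, are not internal.

(ii) At most $\ell$ middle insertions, and at most $\ell$ middle deletions, are not internal.

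(iii) Just before an early or late event, fewer than $d$ internal entries are present. Just before a middle event, fewer than $\ell$ are present.

There are at most $(|J|+1)^2$ divisions into three groups. Fix one, and fix the set $S$ of internal events. Match the internal deletions in chronological order. By (iii), an early or late deletion has at most $d$ possible partners, and a middle deletion has at most $\ell$.

Put $\eta=d/(at)$ and $\theta=\sqrt{\ell/(at)}$. Then $\eta=O(1/t)$, $\theta=O(t^{-3/8})$ and $2\eta\le\theta\le\frac12$. Give the events the following weights.

| | early | middle | late |
|---|---|---|---|
| insertion | $1/2$ | $\theta$ | $2\eta$ |
| deletion | $2\eta$ | $\theta$ | $1/2$ |

The insertion weights do not increase with time. So the product of the two weights of a matched pair is at least $d/(at)$ if its deletion is early or late, and at least $\ell/(at)$ if its deletion is middle. Hence the matchings with the given division and the given set $S$ contribute to our sum at most the product of the weights of the events in $S$.

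It remains to sum over $S$. Suppose that a class of $L$ events has common weight $w<1$, and that at most $K$ of them may be omitted from $S$. The sum over the allowed subsets $S'$ of this class satisfies
$$\sum_{S'} w^{|S'|}\le(1-w)^{-K}\sum_{S'} w^{|S'|}(1-w)^{L-|S'|}\le(1-w)^{-K}.$$
Using (i) and (ii), apply this to the early insertions, the late deletions and the middle events. Every other event contributes a factor $1+2\eta$. We obtain
$$\sum_\mu(at)^{-|\mu|}\le(|J|+1)^2\,4^d\,(1-\theta)^{-2\ell}\,(1+2\eta)^{|J|}.$$
Here $(|J|+1)^2\le t^2e^{2|J|/t}$. Also $t^2\,4^d(1-\theta)^{-2\ell}=e^{O(t)}\le t^t$, because $\theta\ell=O(t^{7/8})$. ∎

Given $\mu_J$, there are at most $t^{|O_J|}$ choices for (R2). There are at most $t^{3t}a^{|N_J|}$ choices for (R3), by Lemma 6, and at most $t^{3t}$ for (R4). So by Lemma 8, the number of records of $J$ that occur in $t$-histories in which $J$ is window-free is at most
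$$t^{7t}\,\omega(J)\,e^{C_1|J|/t}. \tag{5}$$

For a window, the factor $t^{7t}$ is replaced by a saving.

**Lemma 9.** *Fix $T_0<T_1<T_2$ and let $J=[T_0,T_2]$. Consider the $t$-histories in which this triple is a window with window-free halves. The number of records of $J$ that occur in them is at most*
$$t^{-11t}\,\omega(J)\,e^{C_1|J|/t}.$$

*Proof.* Let $J_1,J_2$ be the halves, and fix their internal matchings $\mu_1,\mu_2$. These determine the insertion events of $N=N_{J_1}$ and the deletion events of $O=O_{J_2}$. Also fix the following two numbers:

* $u=|N\cap O|\in\{0,\dots,d\}$;
* $r\in[t]$, the highest stack number occupied at time $T_1$ by an entry of $N\setminus O$, with $r=1$ if $N\setminus O$ is empty.

Put $i=|N|-u$ and $j=|O|-u$. We count the choices for each item of the record of $J$.

*(R1).* Besides $\mu_1$ and $\mu_2$, the matching $\mu_J$ contains $u$ pairs, which join a set of $d$ events to a set of $\ell$ events. There are at most $2^d\ell^u$ choices.

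*(R2).* The entries of $O_J$ are those of $O_{J_1}$, followed by the $j$ entries of $O\setminus N$. The latter are persistent in $J_1$.

Suppose $y\in N\setminus O$ lies in stack $r$ at time $T_1$. During $J_1$ it was pushed onto each of the stacks $1,\dots,r$. It is still present at $T_2$, so it is larger than every entry of $O$. Hence every entry of $O\setminus N$ that lies in one of the stacks $1,\dots,r$ at time $T_0$ moves during $J_1$. By (3), there are at most $t$ such entries.

Their positions and letters in the word (R2) can be specified in at most $(\ell t+1)^t\le t^{3t}$ ways. The other entries of $O\setminus N$ have letters greater than $r$. So there are at most
$$t^{|O_{J_1}|}\cdot t^{3t}(t-r+1)^j$$
choices for (R2). If $N\setminus O$ is empty, then $r=1$ and this bound is trivial.

*(R3).* The entries of $N_J$ are the $i$ entries of $N\setminus O$, followed by those of $N_{J_2}$. Apply (F1) to $J_1$, ignoring all entries deleted by time $T_2$. This shows that the stacks of the entries of $N\setminus O$ at time $T_1$ form a placement word in $[r]^i$.

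These entries are persistent in $J_2$. So at most $t$ letters of that word change by time $T_2$, and the changes can be specified in at most $(\ell t+1)^t\le t^{3t}$ ways. The rest of (R3) is the placement word of $J_2$. By Lemma 6, there are at most
$$t^{3t}a_r^{\,i}\cdot t^{3t}\cdot t^{3t}a^{|N_{J_2}|}$$
choices for (R3).

*(R4).* There are at most $t^{3t}$ choices.

We have $\omega(J)=(at)^{|\mu_1|+|\mu_2|+u}\,a^{i+|N_{J_2}|}\,t^{j+|O_{J_1}|}$. So the product of the four counts is
$$t^{15t}\,2^d\,\omega(J)\,(at)^{-|\mu_1|-|\mu_2|}\,\rho,\qquad\text{where}\quad
\rho=\Bigl(\frac{\ell}{at}\Bigr)^{u}\Bigl(\frac{a_r}{a}\Bigr)^{i}\Bigl(\frac{t-r+1}{t}\Bigr)^{j}.$$

All three factors of $\rho$ are at most 1. We show that one of them is at most $t^{-d/20}=t^{-30t}$.

If $u\ge d/2$, the first factor is at most $(t^{-1/2})^{d/2}$, which suffices. Otherwise $i\ge|N|/2$ and $j\ge|O|/2$, and there are four cases.

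1. $(|N|,|O|)=(\ell,d)$ and $r\le t-t^{7/8}$. By (2), the second factor is at most $(1-\frac12t^{-1/8})^{\ell/2}\le e^{-t^{9/8}/4}$.
2. $(|N|,|O|)=(\ell,d)$ and $r>t-t^{7/8}$. The third factor is at most $(t^{-1/10})^{d/2}$.
3. $(|N|,|O|)=(d,\ell)$ and $r\le t^{7/8}$. The second factor is at most $(t^{-1/10})^{d/2}$.
4. $(|N|,|O|)=(d,\ell)$ and $r>t^{7/8}$. The third factor is at most $(1-\frac12t^{-1/8})^{\ell/2}\le e^{-t^{9/8}/4}$.

Since $t$ is large, $\rho\le t^{-30t}$ in every case.

By Lemma 8, summing over $\mu_1$ and $\mu_2$ contributes a factor of at most $t^{2t}e^{C_1|J|/t}$. There are $(d+1)t$ pairs $(u,r)$, and $(d+1)t\,2^d\le t^{2t}$. The total exponent of $t$ is at most $15t+2t+2t-30t=-11t$. ∎

## 7. The upper bound

**Proposition 10.** *Let $\Gamma=at\,e^{2C_1/t}(1-1/t)^{-2}$. The number of $t$-histories of size $n$ with a given schedule is at most $2t^{7t}\,\Gamma^n$.*

*Proof.* Given a history, decompose $[0,2n]$ as follows. If the interval is window-free, stop. Otherwise choose a window in it with $T_2-T_0$ minimal. Its halves are shorter, so they are window-free. Repeat the procedure on the intervals to its left and to its right.

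This cuts $[0,2n]$ into some number $w$ of windows with window-free halves and $w+1$ window-free intervals, some of which may have length 0.

The $3w$ times of the windows form a weakly increasing sequence, so they can be chosen in at most $\binom{2n+3w}{3w}$ ways. By Lemma 7, these times and the records of the $2w+1$ intervals determine the history. The product of $\omega(J)e^{C_1|J|/t}$ over these intervals is $(at)^ne^{2C_1n/t}$. By (5) and Lemma 9, the number of histories is at most
$$(at)^ne^{2C_1n/t}\sum_{w\ge0}\binom{2n+3w}{3w}t^{7t(w+1)-11tw}.$$
The sum is at most
$$t^{7t}\sum_{k\ge0}\binom{2n+k}{k}t^{-k}=t^{7t}(1-1/t)^{-2n-1}.\qquad ∎$$

*Proof of the upper bound in Theorem 1.* Let $\pi\in S_n$ be $t$-stack-sortable. Insert $\pi_1,\pi_2,\dots$ in turn. After each insertion, delete in increasing order all entries present that are smaller than every entry not yet inserted. This is a history, and it determines $\pi$.

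Just before $\pi_p$ is inserted, every entry present exceeds $\min(\pi_p,\dots,\pi_n)$. By Lemma 3(a) and (F1), all these entries lie in stacks $1,\dots,t$. There are two possibilities for $\pi_p$.

* If $\pi_p\ne\min(\pi_p,\dots,\pi_n)$, then the next event is the insertion of $\pi_{p+1}$.
* If $\pi_p=\min(\pi_p,\dots,\pi_n)$, then $\pi_p$ moves no other entry and is deleted at once.

It follows that we have a $t$-history. Moreover, each factor $ID$ of its schedule is the insertion and deletion of a single entry that disturbs nothing else.

Suppose there are $R$ such factors. Erasing them and relabelling the remaining entries leaves a $t$-history of size $n-R$, whose schedule is determined by the original schedule. The original schedule and this smaller history together determine $\pi$.

A schedule is determined by which of its insertions and which of its deletions lie in factors $ID$. So at most $\binom nR^2$ schedules have $R$ such factors. By Proposition 10,
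$$W_t(n)\le2t^{7t}\sum_{R=0}^n\binom nR^2\Gamma^{\,n-R}\le2t^{7t}\bigl(\sqrt\Gamma+1\bigr)^{2n}.$$
Since $\Gamma=at\,(1+O(1/t))$, we conclude that
$$g_t\le\Gamma+2\sqrt\Gamma+1=at+O(t)=\frac{t^2-\frac12t\log t}{e}+O(t).$$
This proves the upper bound for large $t$. Every $g_t$ is finite, so the finitely many remaining values of $t$ are covered by enlarging $C$. ∎

## 8. Proof of Corollary 2

(a) The upper bounds follow from $W_t(n)\le\min(n!,\,g_t^{\,n})$ and Theorem 1.

For the lower bounds, note that $W_t(n)$ is nondecreasing in both $t$ and $n$. Let $k\le\min(t,n)$ and $q=\lfloor n/k\rfloor$. By (1),
$$W_t(n)\ge L^{qk},\qquad L=\frac{qk}{e}\cdot\frac{((k-1)!)^{1/k}}{H(q,k)^{1/(qk)}}.$$

For the uniform estimate, take $k=\min(t,\lfloor\sqrt n\rfloor)$. Then $q\ge k$, so every hook length of the $q\times k$ rectangle is at most $2q$. Hence $L\ge ck^2$ for an absolute constant $c\in(0,1)$. Since $qk/n\ge1-1/k$, we get $W_t(n)^{1/n}\ge ck^{2-2/k}$. This is at least a constant multiple of $\min(n,t^2)$.

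For the asymptotic estimates, use $H(q,k)\le\bigl(q!\binom{q+k}{k}\bigr)^k$, and the same inequality with $q$ and $k$ exchanged.

* If $n/t^2\to\infty$, take $k=t$. Then $k=o(q)$, so $H(q,k)^{1/(qk)}\le(1+o(1))q/e$ and $L\ge(1-o(1))t^2/e$.
* If $n/t^2\to0$, take $k=\min(t,\lfloor n^{2/3}\rfloor)$. Then $q=o(k)$, so $H(q,k)^{1/(qk)}\le(1+o(1))k/e$ and $L\ge(1-o(1))n/e$.

In both cases $(k/n)\log\min(n,t^2)\to0$. So replacing the exponent $qk$ by $n$ changes the $n$th root by a factor $1+o(1)$.

(b) It suffices to show that every $\sigma\in S_n$ has at most $W_t(n)$ preimages under $s^t$, since the identity has exactly that many.

Let $s^t(\pi)=\sigma$. Whenever a pass of $s$ compares the next input entry with the top of the stack, the smaller of the two is output first. A smaller entry that precedes a larger one continues to do so in every later pass. So in every pair compared during the $t$ passes, the smaller entry precedes the larger in $\sigma$.

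Relabelling $\sigma_i$ as $i$ therefore preserves the outcome of every comparison. It turns $\pi$ into a $t$-stack-sortable permutation, and this map is injective.

(c) As $n\to\infty$, we have $\binom{(t+1)n}{n}^{1/n}\to t(1+1/t)^{t+1}$. The sequence $(1+1/t)^{t+1}$ is decreasing. The sequence $((t-1)!)^{1/t}$ is nondecreasing, because it is the geometric mean of $1,1,2,\dots,t-1$. At $t=8$ we have $5040^{1/8}>2.9>(9/8)^9$. The lower bound in Theorem 1 completes the proof. ∎
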